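\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\kk}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Subspace Theorem over a function field and the moduli of its set of places}
\author{Claude}
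\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a curve of genus $g$ with a finite set of points $S$, the term $2g-2+|S|$ in the Subspace Theorem with algebraic coefficients is lowered by the number of moduli of the pointed curve, and the new bound is shown to be attained in every dimension. The same saving is obtained in the inequality of Brownawell, Masser and Voloch. As an application, $S$-unit equations on a line with general $S$ have heights bounded independently of $|S|$, and they satisfy the inequality of Browkin and Brzezi\'nski when they have at most $4|S|-6$ terms.
\end{abstract}

\section{Introduction}\label{intro}

The theorem of Mason and Stothers is a basic tool for Diophantine equations over function fields. If three $S$-units on a curve of genus $g$ in characteristic zero add up to zero and are not all proportional, it bounds their height by $\chi=2g-2+|S|$ \cite{Ma}. For the equation
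\begin{equation}\label{unit}
u_1+\cdots+u_n=0,
\end{equation}
with no vanishing proper subsum, Wronskians and ramification divisors lead to the bound
\begin{equation}\label{BM}
H\le \binom{n-1}{2}\chi
\end{equation}
of Voloch \cite{Vo} and Brownawell and Masser \cite{BM}. Zannier \cite{Za} replaced $n-1$ by the dimension of the span of the $u_i$. Granville \cite{Gr} recently refined the contribution of each point of $S$ in terms of the valuations there. The same method proves the Subspace Theorem for linear forms with constant coefficients on $\PP^N$, with error term $\binom{N+1}{2}\chi$ (see \cite{Vo} and \cite{Wa}).

None of these bounds takes the position of the points of $S$ into account. The purpose of this paper is to measure its effect. Let $t$ be the least transcendence degree of a field over which the curve and the points of $S$ can be defined. We prove that $\chi$ can be replaced by $\max\{1,\chi-t\}$, both in the Subspace Theorem for forms with coefficients in $\Qb$ (Theorem \ref{ThmSub}) and in the bounds for \eqref{unit} (Theorem \ref{ThmUnit}). The first of these results is best possible for all $N$, $g$ and $t$. For $N=1$ or $n=3$, it amounts to the classical count of parameters of a covering of the line.

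The proofs differentiate the constants as well as the functions, as in Buium's differential algebra \cite{Bu}. They then estimate slopes in the manner of Grauert and M\"ulich \cite{GM}. The Kodaira-Spencer map was brought into Diophantine approximation by Kim, Thakur and Voloch \cite{KTV}. There it describes the variation of the target over the function field, whereas here it describes the variation of the function field itself over $\Q$.

Our application concerns the constant in \eqref{BM}. Browkin and Brzezi\'nski \cite{BB} conjectured that, for $g=0$,
\begin{equation}\label{BB}
H\le (2n-5)(|S|-2).
\end{equation}
For $n\le 4$ this is \eqref{BM}, and for $|S|=3$ it follows from a theorem of Lebl and Peters \cite{LP}. Five terms is the first case in which the two constants differ (see the discussion in \cite{Gr}). In Section \ref{appl}, we prove \eqref{BB} for five and six terms whenever the image curve of the solution is not defined over $\Qb$. We also prove it for general $S$ whenever $n\le 4|S|-6$. In fact, for general $S$ the height is bounded in terms of $n$ alone, and its exact maximum is $2n-5$ for $n\le 6$.

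These results fall short of deciding \eqref{BB}. They give nothing new for solutions defined over $\Qb$, and for general $S$ they leave out the range $4\le |S|<(n+6)/4$.

\subsection{Notation}\label{not}
The following conventions are used in all sections.
\begin{itemize}
\item $\kk$ is an algebraically closed field of characteristic zero, and $\Qb\subseteq\kk$ is the field of algebraic numbers
\item $\cX$ is a smooth irreducible projective curve of genus $g$ over $\kk$, with function field $K$, structure sheaf $\cO$ and tangent bundle $T_{\cX}$
\item for $P\in\cX$, $v_P$ is the valuation at $P$ and $\mathfrak m_P$ is the maximal ideal of $\cO_P$
\item $S\subset\cX$ is a finite set such that $\chi=\chi(\cX,S):=2g-2+|S|$ is positive
\item $t$ is the least transcendence degree over $\Q$ of an algebraically closed subfield of $\kk$ over which $\cX$ and all points of $S$ are defined
\item $\mu:=\max\{1,\chi-t\}$
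\item the height of $(x_0:\cdots:x_N)\in\PP^N(K)$ is $H=-\sum_P\min_i v_P(x_i)$
\item a \emph{solution} of \eqref{unit} consists of $n\ge 3$ elements of $K^{\times}$, without zeros or poles outside $S$, such that no proper nonempty subsum vanishes
\item $\one=(1,\ldots,1)$.
\end{itemize}

\section{Preliminaries}\label{back}

Let $U\subseteq\cX$ be open. A derivation $D$ of the sheaf of rings $\cO_U$, not assumed to vanish on $\kk$, is called \emph{logarithmic} if $D(\mathfrak m_P)\subseteq\mathfrak m_P$ for all $P\in S\cap U$. Such a derivation vanishes on $\Qb$, and it preserves every power of $\mathfrak m_P$ for $P\in S\cap U$. If $u$ is an $S$-unit, then $Du/u$ is regular on $U$. Indeed, $u$ is a local unit at a point outside $S$, and it is a local unit times a power of a local parameter at a point of $S$.

Every derivation $\delta\in\Der(\kk)$ extends locally to a logarithmic derivation. To see this, take an \'etale coordinate $z$ on an open set containing at most one point of $S$, with $z$ vanishing at that point, and put $Dz=0$. Two extensions differ by a section of $T_{\cX}(-S)$. The resulting cocycle defines the $\kk$-linear Kodaira-Spencer map
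$$
\kappa:\Der(\kk)\longrightarrow H^1(\cX,T_{\cX}(-S)).
$$
Thus $\kappa(\delta)=0$ if and only if $\delta$ extends to a logarithmic derivation on all of $\cX$.

It is a standard fact that $\kappa$ has rank $t$, and we recall the reason. Since $\chi>0$, the moduli stack $\cM_{g,|S|}$ over $\Qb$ is a smooth Deligne-Mumford stack. Let $b$ be a $\kk$-point representing $(\cX,S)$ in an \'etale chart. The closure of $b$ over $\Qb$ has dimension $t$. The tangent space of the chart at $b$ is $H^1(\cX,T_{\cX}(-S))$, and, up to sign, $\kappa(\delta)$ is the tangent vector $f\mapsto\delta(f(b))$. In characteristic zero, these vectors fill the tangent space to the closure of $b$ at its generic point $b$.

Fix $\delta_1,\ldots,\delta_t\in\Der(\kk)$ whose images form a basis of the image of $\kappa$. Let $\cT$ be the $\cO$-module of logarithmic derivations whose restriction to $\kk$ is an $\cO$-linear combination of the $\delta_i$. Restriction to $\kk$ gives an exact sequence
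\begin{equation}\label{ext}
0\longrightarrow T_{\cX}(-S)\longrightarrow\cT\longrightarrow\cO^{t}\longrightarrow 0.
\end{equation}
Its connecting map is given by $\kappa$, so it is injective on $H^0(\cO^t)$. Since $T_{\cX}(-S)$ has negative degree, we obtain
\begin{equation}\label{invT}
\rk\cT=t+1,\qquad \deg\cT=-\chi,\qquad H^0(\cX,\cT)=0.
\end{equation}

Next, let $\varphi:\cX\to\cY$ be a finite morphism, where the smooth curve $\cY$ and a finite set $T\subset\cY$ are defined over $\Qb$, and $\varphi^{-1}(T)\subseteq S$. The Riemann-Hurwitz formula reads
\begin{equation}\label{rh}
\chi-\deg\varphi\cdot\chi(\cY,T)=\sum_{P\notin\varphi^{-1}(T)}(e_P-1)+|S\setminus\varphi^{-1}(T)|.
\end{equation}
Let $\Sigma$ be the set of points of $\cY\setminus T$ that are branch points of $\varphi$ or lie in $\varphi(S)$. Then $|\Sigma|$ is at most the right-hand side of \eqref{rh}. A covering in characteristic zero is defined over any algebraically closed field of definition of the base and the branch points. Hence $(\cX,S)$ is defined over the algebraic closure of $\Qb(\Sigma)$, and
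\begin{equation}\label{count}
t\le|\Sigma|\le\chi-\deg\varphi\cdot\chi(\cY,T).
\end{equation}

For a vector bundle $\cE$ on $\cX$, let $\mu_{\min}(\cE)$ be the least value of $\deg\cQ/\rk\cQ$ over the nonzero locally free quotients $\cQ$ of $\cE$. Torsion has nonnegative degree, so $\deg\cQ\ge\mu_{\min}(\cE)\rk\cQ$ for every coherent quotient $\cQ$. We will need two known theorems.

\begin{thm}\label{NS}(Narasimhan-Seshadri, see \cite[Section 6.4]{La})
For nonzero vector bundles $\cE$ and $\cE'$ on a smooth projective curve in characteristic zero,
$$\mu_{\min}(\cE\otimes\cE')=\mu_{\min}(\cE)+\mu_{\min}(\cE').$$
\end{thm}

\begin{thm}\label{LP}(Lebl-Peters, \cite{LP})
Let $F\in\mathbb R[X_0,X_1,X_2]$ be a nonzero form of degree $d$, divisible by $X_0+X_1+X_2$, whose $M$ monomials have no common factor. If $F$ is not a sum of two nonzero multiples of $X_0+X_1+X_2$ with no monomial in common, then $d\le 2M-5$.
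\end{thm}

Theorem \ref{LP} extends a result of D'Angelo, Kos and Riehl \cite{DKR}. It is used only in Section \ref{appl}.

\section{The Subspace Theorem}\label{sub}

The line bundle $T_{\cX}(-S)$ has degree $-\chi$. The first lemma shows that the larger bundle $\cT$ is less negative.

\begin{lem}\label{slope}
We have $\mu_{\min}(\cT)\ge-\mu$. Moreover, every coherent quotient of $\cT$ has degree at least $-\chi$.
\end{lem}
\begin{proof}
By \eqref{ext}, every subsheaf of $\cT$ has nonpositive degree. This gives the second assertion.

Let $\cQ=\cT/\cN$ be locally free of rank $\rho\ge1$. To prove the first assertion, we may assume $\deg\cQ<0$. Then $\cQ$ is not a quotient of $\cO^t$, so the map $T_{\cX}(-S)\to\cQ$ is nonzero, and hence injective. Therefore $\cN$ embeds in $\cO^t$. Its rank is $r=t+1-\rho$. Projecting onto $r$ suitable coordinates, we obtain an exact sequence
$$
0\longrightarrow\cN\longrightarrow\cO^r\longrightarrow\tau\longrightarrow0,
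$$
where $\tau$ is a torsion sheaf of length $-\deg\cN=\chi+\deg\cQ$. By \eqref{invT}, $H^0(\cN)=0$. Thus $\kk^r$ embeds in $H^0(\tau)$, which gives $t+1-\rho\le\chi+\deg\cQ$. Since $\mu\ge1$, we conclude that
$$
-\deg\cQ\le\chi-t+\rho-1\le\mu+\rho-1\le\rho\mu. \qedhere
$$
\end{proof}

A \emph{$\cT$-connection} on a vector bundle $\cE$ assigns to local sections $D$ of $\cT$ and $w$ of $\cE$ a local section $\nabla_Dw$ of $\cE$. It is required to be $\cO$-linear in $D$ and additive in $w$, and to satisfy $\nabla_D(fw)=D(f)w+f\nabla_Dw$.

Given a nonzero coherent subsheaf $\cM_0\subseteq\cE$, put $\cM_{-1}=0$ and
\begin{equation}\label{filt}
\cM_{j+1}=\cM_j+\nabla_{\cT}\cM_j,\qquad r_j=\rk(\cM_j/\cM_{j-1})\qquad(j\ge0).
\end{equation}
By the Leibniz rule, each $\cM_j$ is a coherent subsheaf of $\cE$. Let $J$ be the largest index with $r_J>0$.

\begin{lem}\label{growth}
With the above notation, the following hold.
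\begin{enumerate}[\rm(i)]
\item The generic fiber of $\cM_J$ is stable under $\nabla$, and $r_j\ge1$ for $0\le j\le J$.
\item $\cM_j/\cM_{j-1}$ is a quotient of $\cT^{\otimes j}\otimes\cM_0$, and its degree is at least $r_j(\mu_{\min}(\cM_0)-j\mu)$.
\item If $M=r_1+\cdots+r_J$, then $\sum_j jr_j\le\binom{M+1}{2}$.
\end{enumerate}
\end{lem}
\begin{proof}
If $r_{j+1}=0$, then the generic fiber of $\cM_j$ is stable under $\nabla$, and so all later $r_i$ vanish. This proves (i).

By the Leibniz rule, $(D,w)\mapsto\nabla_Dw$ induces an $\cO$-linear surjection
$$
\cT\otimes(\cM_j/\cM_{j-1})\longrightarrow\cM_{j+1}/\cM_j.
$$
Hence (ii) follows from Theorem \ref{NS} and Lemma \ref{slope}.

For (iii), list the integers $1,\ldots,J$ in increasing order, repeating $j$ exactly $r_j$ times. The list has $M$ entries, and by (i) its $i$-th entry is at most $i$.
\end{proof}

For $x=(x_0:\cdots:x_N)\in\PP^N(K)$ and a linear form $\ell$ over $\kk$ with $\ell(x)\ne0$, put
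$$
\lambda_P(\ell)=v_P(\ell(x))-\min_i v_P(x_i).
$$
This is the intersection multiplicity at $P$ of the curve $x$ with the hyperplane $\ell=0$.

\begin{thm}\label{ThmSub}
Let $x_0,\ldots,x_N\in K$ be linearly independent over $\kk$, and let $H$ be the height of $(x_0:\cdots:x_N)$. For each $P\in S$, let $\ell_{P,0},\ldots,\ell_{P,N}$ be linearly independent linear forms with coefficients in $\Qb$. Then
\begin{equation}\label{eqSub}
\sum_{P\in S}\sum_{i=0}^N\lambda_P(\ell_{P,i})\le(N+1)H+\binom{N+1}{2}\max\{1,\,2g-2+|S|-t\}.
\end{equation}
\end{thm}
\begin{proof}
Let $\cE=\cO^{N+1}$, with $\nabla_D$ acting as $D$ on each coordinate. Let $\cM_0\subset\cE$ be the line subbundle whose generic fiber is spanned by $(x_0,\ldots,x_N)$. It has degree $-H$.

Choose $z\in K\setminus\kk$. The generic fiber of $\cM_J$ contains all derivatives of $(x_0,\ldots,x_N)$ with respect to $z$. Since the Wronskian of the $x_i$ is nonzero, $\cM_J$ has rank $N+1$. Thus $\cE/\cM_J$ is a torsion sheaf, and Lemma \ref{growth} gives
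\begin{equation}\label{length}
\operatorname{length}(\cE/\cM_J)=-\deg\cM_J\le\sum_{j=0}^Jr_j(H+j\mu)\le(N+1)H+\binom{N+1}{2}\mu.
\end{equation}

For $P\in S$, consider the submodule
$$
A_P=\{w\in\cO_P^{N+1}\ |\ v_P(\ell_{P,i}(w))\ge\lambda_P(\ell_{P,i})\text{ for }i=0,\ldots,N\}.
$$
Since the forms are independent, $A_P$ has colength $\sum_i\lambda_P(\ell_{P,i})$. It contains the stalk of $\cM_0$, by the definition of $\lambda_P$. A logarithmic derivation commutes with each $\ell_{P,i}$, because the coefficients are algebraic numbers, and it preserves the powers of $\mathfrak m_P$. Hence $A_P$ is stable under $\nabla$, and so it contains the stalk of $\cM_J$. Summing the colengths over $P\in S$ and using \eqref{length}, we obtain \eqref{eqSub}.
\end{proof}

\begin{prop}\label{sharp}
Let $\kk=\mathbb C$. For all $N\ge1$, $g\ge0$ and $t\ge0$, there are examples in which \eqref{eqSub} is an equality.
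\end{prop}
\begin{proof}
Let $b\ge0$ be the desired value of $t$, and choose $d\ge2$ with $2g-2+2d\ge b$. By Riemann's existence theorem, there is a simply branched covering $\varphi:\cX\to\PP^1$ of degree $d$ and genus $g$ such that $b$ of its branch points are algebraically independent and the others are algebraic. Let $T\subset\PP^1(\Qb)$ be a finite set containing $0,1,\infty$ and the algebraic branch points, and put $S=\varphi^{-1}(T)$. By \eqref{rh} and \eqref{count}, we have $\chi=d(|T|-2)+b$ and $t\le b$.

Suppose that $(\cX,S)$ is defined over an algebraically closed field $\kk_0$. The divisor of $\varphi$ is supported on $S$, and $\varphi$ takes the value $1$ at a point of $S$. Hence $\varphi$ is defined over $\kk_0$, and so are its branch points. This shows that
\begin{equation}\label{ex}
t=b\qquad\text{and}\qquad\chi-t=d(|T|-2).
\end{equation}

Now take $x=(1:\varphi:\cdots:\varphi^N)$, so that $H=Nd$. For $P\in S$, choose $\ell_{P,i}$ with $\ell_{P,i}(x)=(\varphi-\varphi(P))^i$ if $\varphi(P)\ne\infty$, and with $\ell_{P,i}(x)=\varphi^{N-i}$ otherwise. Then $\lambda_P(\ell_{P,i})=ie_P$, and both sides of \eqref{eqSub} equal $\binom{N+1}{2}d|T|$.
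\end{proof}

\begin{rem}
The hypothesis on the coefficients cannot be dropped. For any $S\subset\PP^1$, the rational normal curve and its osculating flags at the points of $S$ attain the classical error term $\binom{N+1}{2}\chi$.
\end{rem}

\section{The $S$-unit equation}\label{units}

Fix a solution $(u_1,\ldots,u_n)$ of \eqref{unit} with height $H>0$. Let $m$ be the dimension of the $\kk$-span of the $u_i$, and let
$$
R=\Big\{c\in\kk^n\ \Big|\ \sum_i c_iu_i=0\Big\}.
$$
Then $\one\in R$ and $\dim R=n-m$. The other linear relations among the $u_i$ may have transcendental coefficients, so we work with all relations at once.

The sheaf $\mathcal L=\sum_i\cO u_i\subset K$ is a line bundle of degree $H$. Let $\cE$ be the kernel of the surjection $\cO^n\to\mathcal L$ given by $w\mapsto\sum_i w_iu_i$. It has rank $n-1$ and degree $-H$, and $H^0(\cE)=R$. For a logarithmic derivation $D$, put
\begin{equation}\label{conn}
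(\nabla_Dw)_i=Dw_i+w_i\frac{Du_i}{u_i}.
\end{equation}
Each $Du_i/u_i$ is regular, and $(\nabla_Dw)_iu_i=D(w_iu_i)$. Hence \eqref{conn} preserves $\cE$ and defines a $\cT$-connection on it. In this section, \eqref{filt} is applied to the trivial subbundle $\cM_0=R\otimes\cO$.

\begin{lem}\label{full}
The sheaf $\cM_J$ has rank $n-1$. In particular,
\begin{equation}\label{key}
H\le-\deg\cM_J\le\mu\sum_{j\ge1}jr_j\qquad\text{and}\qquad\sum_{j\ge1}r_j=m-1.
\end{equation}
\end{lem}
\begin{proof}
Let $V\subset K^n$ be the image of the generic fiber of $\cM_J$ under the map $w\mapsto(w_iu_i)_i$. Choose $z\in K\setminus\kk$. By Lemma \ref{growth}(i), $V$ is stable under the coordinatewise action of $d/dz$. The derivative of a vector in the reduced echelon basis of $V$ lies in $V$ and vanishes at all pivot positions, so it is zero. Thus $V$ has a basis in $\kk^n$.

Suppose that $\dim V<n-1$. Then there is $b\in\kk^n$, not proportional to $\one$, that is orthogonal to $V$. Since $(c_iu_i)_i\in V$ for every $c\in R$, coordinatewise multiplication by $b$ maps $R$ to itself. As $\one\in R$, we get $(f(b_1),\ldots,f(b_n))\in R$ for every polynomial $f$. By interpolation, $R$ contains the indicator vector of the proper subset $\{i\ |\ b_i=b_1\}$. This is a vanishing proper subsum, a contradiction.

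Therefore $\cM_J$ has the same rank as $\cE$, and $\deg\cM_J\le\deg\cE=-H$. Now \eqref{key} follows from Lemma \ref{growth}(ii), since $\mu_{\min}(\cM_0)=0$ and $r_0=n-m$.
\end{proof}

\begin{thm}\label{ThmUnit}
Let $(u_1,\ldots,u_n)$ be a solution of \eqref{unit} of height $H>0$, spanning a $\kk$-vector space of dimension $m$. Then
\begin{equation}\label{eqUnit}
H\le\binom m2(2g-2+|S|-t)\le\binom{n-1}{2}(2g-2+|S|-t).
\end{equation}
\end{thm}
\begin{proof}
Lemmas \ref{full} and \ref{growth}(iii) give $H\le\binom m2\mu$, and we have $m\le n-1$. It remains to show that $\mu=\chi-t$, that is, $t\le\chi-1$.

Since $H>0$, some ratio $\varphi=u_i/u_1$ is nonconstant. Apply \eqref{rh} with $\cY=\PP^1$ and $T=\{0,\infty\}$. Here $\chi(\cY,T)=0$, and so $1\le|\Sigma|\le\chi$. After multiplying $\varphi$ by a constant, we may assume that $1\in\Sigma$. Then $\Qb(\Sigma)$ has transcendence degree at most $\chi-1$, as required.
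\end{proof}

The constant can be lowered when the image of $(u_1:\cdots:u_n):\cX\to\PP^{n-1}$ is not defined over $\Qb$. This saving is of the same kind as the one given by Wronskians in several variables \cite{Fu}. The condition on the image means that the field $\Qb(u_2/u_1,\ldots,u_n/u_1)$ has transcendence degree at least $2$. In particular, it forces $n\ge4$.

\begin{prop}\label{moving}
If $H>0$ and the image of the solution is not defined over $\Qb$, then
\begin{equation}\label{eqMoving}
H\le\left(\binom{n-2}{2}+1\right)(\chi-t)\qquad\text{and}\qquad H\le\binom{n-2}{2}\chi.
\end{equation}
\end{prop}
\begin{proof}
If $m\le n-2$, both bounds follow from Theorem \ref{ThmUnit}. Assume $m=n-1$, so that $R=\kk\one$ and $\cM_0\cong\cO$. We claim that $r_1\ge2$.

Consider the $K$-linear map
$$
\Psi:\Der_{\Q}(K)\longrightarrow K^n/K\one,\qquad D\longmapsto(Du_i/u_i)_i.
$$
Its rank is the transcendence degree of $\Qb(u_2/u_1,\ldots,u_n/u_1)$, which is at least $2$. The curve and the $u_i$ are defined over a finitely generated field $\kk_1\subset\kk$. On $\kk_1$, any derivation of $K$ agrees with a $K$-linear combination of elements of $\Der(\kk)$. Hence the image of $\Psi$ is spanned by the images of the $\kk$-linear derivations of $K$ and of extensions of elements of $\Der(\kk)$.

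Now $\Der(\kk)$ is spanned by $\delta_1,\ldots,\delta_t$ and $\ker\kappa$. An element of $\ker\kappa$ extends to a logarithmic derivation $D$ on all of $\cX$. For such a $D$, we have $\nabla_D\one\in H^0(\cE)=\kk\one$, and so $\Psi(D)=0$. Thus the generic fiber of $\cT$ maps onto the image of $\Psi$. This image is the generic fiber of $\cM_1/\cM_0$, and the claim follows.

The list in the proof of Lemma \ref{growth}(iii) has $n-2$ entries, and it is now bounded termwise by $1,1,2,\ldots,n-3$. Therefore
$$
\sum_{j\ge1}jr_j\le\binom{n-2}{2}+1\qquad\text{and}\qquad\sum_{j\ge2}jr_j\le\binom{n-2}{2}-1.
$$
Since $\mu=\chi-t$, the first inequality and \eqref{key} give the first bound. For the second bound, note that $\cM_1/\cM_0$ is a quotient of $\cT$, so its degree is at least $-\chi$ by Lemma \ref{slope}. Hence
$$
H\le-\deg\cM_J\le\chi+\left(\binom{n-2}{2}-1\right)\mu\le\binom{n-2}{2}\chi.\qedhere
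$$
\end{proof}

\section{An application: the inequality of Browkin and Brzezi\'nski}\label{appl}

We now take $\cX=\PP^1$, with coordinate $x$. If $|S|\le2$, every $S$-unit is a constant times a power of one fixed function, and so every solution has height zero. We therefore assume $|S|\ge3$.

\begin{defi}
The set $S\subset\PP^1$ is \emph{general} if $t=|S|-3$. Equivalently, once three of its points are moved to $0,1,\infty$, the remaining ones are algebraically independent over $\Q$.
\end{defi}

Every subset of a general set with at least three points is general. The next lemma combines Theorem \ref{LP} with the examples of Browkin and Brzezi\'nski \cite{BB}.

\begin{lem}\label{three}
If $|S|=3$, the largest height of a solution of \eqref{unit} is $2n-5$.
\end{lem}
\begin{proof}
Identify $\PP^1$ with the line $X_0+X_1+X_2=0$, in such a way that $S$ is cut out by $X_0X_1X_2=0$. Up to a common factor, a solution of height $H>0$ consists of constant multiples of monomials of degree $H$ with no common divisor. Collect equal monomials. This gives a relation on the line among $M\le n$ distinct monomials, with nonzero coefficients and no vanishing proper subsum.

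The space of all relations among these monomials is defined over $\Q$. The two conditions just mentioned exclude finitely many proper subspaces of it. Hence some relation with rational coefficients satisfies them, and Theorem \ref{LP} gives $H\le2M-5\le 2n-5$.

Conversely, for $d=2n-5$, consider the Lucas identity
\begin{equation}\label{lucas}
x^d+(1-x)^d=\sum_{j=0}^{(d-1)/2}(-1)^j\frac{d}{d-j}\binom{d-j}{j}\big(x(1-x)\big)^j.
\end{equation}
It has $n$ terms and height $d$. The terms other than $(1-x)^d$ have distinct degrees, so \eqref{lucas} is the only linear relation among the terms, up to a scalar. Thus no proper subsum vanishes.
\end{proof}

\begin{rem}
Substitute for $x$ in \eqref{lucas} a covering $\varphi$ as in Proposition \ref{sharp}, with $T=\{0,1,\infty\}$. By \eqref{ex}, the resulting solution has $H=(2n-5)(\chi-t)$. Hence \eqref{eqUnit} is attained for $n=3$ and $n=4$, in every genus and with arbitrarily large $t$.
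\end{rem}

\begin{thm}\label{ThmGen}
If $S\subset\PP^1$ is general, then every solution of \eqref{unit} satisfies
\begin{equation}\label{eqGen}
H\le\max\left\{2n-5,\ \binom{n-2}{2}+1\right\},
\end{equation}
whatever the size of $S$. For $3\le n\le6$, the largest height of a solution is exactly $2n-5$.
\end{thm}
\begin{proof}
Assume $H>0$. After dividing by $u_1$ and shrinking $S$, we may suppose that $u_1=1$ and that $S$ is exactly the set of zeros and poles of the $u_i$. If $|S|=3$, we use Lemma \ref{three}. Suppose $|S|\ge4$. Since $\chi-t=1$, the bound follows from Proposition \ref{moving}, provided that the image of the solution is not defined over $\Qb$.

Assume that it is. Let $\cY$ be its normalization, let $\varphi:\PP^1\to\cY$ be the induced morphism, and let $T\subset\cY(\Qb)$ be the set of zeros and poles of the $u_i$ on $\cY$. Then $S=\varphi^{-1}(T)$. The curve $\cY$ is rational and carries a solution of positive height, so $|T|\ge3$. By \eqref{count},
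$$
\deg\varphi\cdot(|T|-2)\le\chi-t=1.
$$
Hence $\deg\varphi=1$ and $|S|=|T|=3$, a contradiction. This proves \eqref{eqGen}.

For $3\le n\le6$, we have $\binom{n-2}{2}+1\le2n-5$. The value $2n-5$ is attained on any three points of $S$, by Lemma \ref{three}.
\end{proof}

\begin{rem}
For squarefree polynomials with general roots, linear dependence is described exactly by the GM-MDS theorem of Lovett \cite{Lo} and of Yildiz and Hassibi \cite{YH}. Theorem \ref{ThmGen} allows arbitrary multiplicities at all points.
\end{rem}

\begin{cor}
A solution of \eqref{unit} on $\PP^1$ satisfies $H\le(2n-5)(|S|-2)$ in each of the following cases.
\begin{enumerate}[\rm(i)]
\item $n\le6$, and the image of the solution is not defined over $\Qb$.
\item $S$ is general and $n\le4|S|-6$.
\item $S$ is general and $n\le10$.
\end{enumerate}
\end{cor}
\begin{proof}
We may assume $H>0$. Case (i) follows from the second bound in \eqref{eqMoving}, since $\binom{n-2}{2}\le2n-5$ for $3\le n\le6$.

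For (ii), write $\chi=|S|-2$, so that $3\le n\le4\chi+2$. The function
$$
f(n)=\binom{n-2}{2}+1-(2n-5)\chi
$$
is convex, and $f(3)=f(4\chi+2)=1-\chi\le0$. Thus $f(n)\le0$ on this range, and Theorem \ref{ThmGen} gives the result.

Finally, (iii) follows from (ii) if $|S|\ge4$, and from Lemma \ref{three} if $|S|=3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} J. Browkin and J. Brzezi\'nski, Some remarks on the $abc$-conjecture, Math. Comp. 62 (1994), 931--939.

\bibitem{BM} W. D. Brownawell and D. W. Masser, Vanishing sums in function fields, Math. Proc. Cambridge Philos. Soc. 100 (1986), 427--434.

\bibitem{Bu} A. Buium, \emph{Differential Function Fields and Moduli of Algebraic Varieties}, Lecture Notes in Math. 1226, Springer, 1986.

\bibitem{DKR} J. P. D'Angelo, \v{S}. Kos and E. Riehl, A sharp bound for the degree of proper monomial mappings between balls, J. Geom. Anal. 13 (2003), 581--593.

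\bibitem{Fu} H. Fujimoto, Non-integrated defect relation for meromorphic maps of complete K\"ahler manifolds into $P^{N_1}(\mathbb C)\times\cdots\times P^{N_k}(\mathbb C)$, Japan. J. Math. 11 (1985), 233--264.

\bibitem{Gr} A. Granville, A sum formula for finite subspaces in function fields and extensions of the $abc$-conjecture, arXiv:2611.39170 (2026).

\bibitem{GM} H. Grauert and G. M\"ulich, Vektorb\"undel vom Rang 2 \"uber dem $n$-dimensionalen komplex-projektiven Raum, Manuscripta Math. 16 (1975), 75--100.

\bibitem{KTV} M. Kim, D. S. Thakur and J. F. Voloch, Diophantine approximation and deformation, Bull. Soc. Math. France 128 (2000), 585--598.

\bibitem{La} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer, 2004.

\bibitem{LP} J. Lebl and H. Peters, Polynomials constant on a hyperplane and CR maps of hyperquadrics, Mosc. Math. J. 11 (2011), 285--315.

\bibitem{Lo} S. Lovett, MDS matrices over small fields: a proof of the GM-MDS conjecture, Proc. 59th IEEE FOCS (2018), 194--199.

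\bibitem{Ma} R. C. Mason, \emph{Diophantine Equations over Function Fields}, London Math. Soc. Lecture Note Ser. 96, Cambridge University Press, 1984.

\bibitem{Vo} J. F. Voloch, Diagonal equations over function fields, Bol. Soc. Brasil. Mat. 16 (1985), 29--39.

\bibitem{Wa} J. T.-Y. Wang, The truncated second main theorem of function fields, J. Number Theory 58 (1996), 139--157.

\bibitem{YH} H. Yildiz and B. Hassibi, Optimum linear codes with support-constrained generator matrices over small fields, IEEE Trans. Inform. Theory 65 (2019), 7868--7875.

\bibitem{Za} U. Zannier, Some remarks on the $S$-unit equation in function fields, Acta Arith. 64 (1993), 87--98.

\end{thebibliography}

\end{document}
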